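\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pw}{\mathsf{P}}
\newcommand{\bP}{\bar{\mathsf{P}}}
\newcommand{\SINR}{\mathsf{SINR}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title{The Capacity of Noncoherent Massive Random Access Networks to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers the noncoherent random-access network of Villacr\'es, Koch, and Vazquez-Vilar, in which infinitely many cells draw their codebooks from one distribution. Its capacity was known to be bounded in the transmit power when the fading variances $\alpha_\ell$ of the interferers decay at most exponentially, and unbounded when they decay faster than double-exponentially. We give an explicit formula for the capacity that is accurate to within a constant for every decay pattern, transmit power, activity probability, and number of users per cell. If no interfering link is stronger than the intended one, the constant depends only on the number of receive antennas. It follows that the capacity is bounded if, and only if, $\sum_{\ell\ge K}\alpha_\ell\ge\exp(-e^{cK})$ for some $c$ and all $K$. When the capacity is unbounded and there are infinitely many interferers, the error of the formula vanishes at high power. When there are finitely many, the formula gives the exact coefficient of the double-logarithmic growth. The lower bounds use memoryless inputs and treat interference as noise.
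\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{ense} wireless networks serve many devices that transmit sporadically \cite{Chen17,Polyanskiy17}. A base station cannot track the fading of all of them, and when all devices raise their power, the interference rises with the signal. It is therefore natural to ask how much rate additional power can buy.

\subsection{Research Scope and Problem Statement}
Without interference, the capacity of a memoryless noncoherent fading channel grows as $\log\log\Pw$ in the power $\Pw$ \cite{LM03}. Lozano, Heath, and Andrews \cite{Lozano13} showed that rates in large networks saturate when the inputs belong to a scale family. Villacr\'es and Koch \cite{VK16} proved saturation for arbitrary inputs, provided that all nodes use the same input distribution and that the ordered fading variances of the interferers satisfy, for some $0<\rho<1$,
\begin{equation}\label{eq:ratio}
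\alpha_{\ell+1}/\alpha_\ell\ge\rho,\qquad \ell=1,2,\ldots
\end{equation}
Villacr\'es, Koch, and Vazquez-Vilar \cite{VKV20,VKV} added multiple antennas and random activity.

The closest earlier result is \cite[Th.~1]{VKV}. Under \eqref{eq:ratio}, it bounds the capacity by a constant that is exponential in the number $n_T$ of users per cell and roughly linear in the number $n_R$ of receive antennas. The same paper shows that the capacity is unbounded if $\alpha_\ell\le\exp(-\exp(\ell^a))$ for some $a>1$, and leaves the intermediate decay rates open. In the related single-user multipath channel, the transition occurs at exponential decay \cite{KL10}. We shall see that here it occurs at double-exponential decay.

\subsection{Contributions and Organization}
We keep the model of \cite{VKV} and remove \eqref{eq:ratio}. Our results are as follows.
\begin{enumerate}
\item \textit{Capacity to Within a Constant:} One formula approximates the capacity for all decay patterns and powers, with a gap proportional to the probability that a cell is active (Theorem~\ref{thm:main}).
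\item \textit{Exact Condition for Saturation:} We characterize the decay patterns of bounded capacity (Corollary~\ref{cor:iff}).
\item \textit{Vanishing Gap:} If there are infinitely many interferers and the capacity is unbounded, the formula is exact up to $o(1)$ (Theorem~\ref{thm:o1}).
\item \textit{A Smaller Ceiling:} Under \eqref{eq:ratio}, we improve the bound of \cite[Th.~1]{VKV} for all parameter values (Proposition~\ref{prop:exp}).
\end{enumerate}

Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the main results, Section~\ref{sec:scheme} presents the signaling scheme, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\section{Network Model}\label{sec:model}
\subsection{Channel Model and User Activity}
Cell $0$ is the intended cell, and cells $1,2,\ldots$ interfere with it. At time $k$, its base station observes
\begin{equation}
\bY_k=\sum_{\ell=0}^\infty\mathbb{H}_{\ell,k}\bX_{\ell,k}+\mathbf{Z}_k .
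\end{equation}
The $n_R\times n_T$ matrix $\mathbb{H}_{\ell,k}$ has independent and identically distributed (i.i.d.) $\mathcal{N}_{\mathbb C}(0,\alpha_\ell)$ entries, and $\mathbf{Z}_k\sim\mathcal{N}_{\mathbb C}(0,\sigma^2\mathsf I)$. Fading and noise are independent across cells and time, and only their laws are known. We assume that $\alpha_0=1$, that $\alpha_1\ge\alpha_2\ge\cdots\ge0$, and that the tail sums
\begin{equation}
T_K\triangleq\sum_{\ell\ge K}\alpha_\ell,\qquad K=1,2,\ldots
\end{equation}
are finite.

The $u$-th entry of $\bX_{\ell,k}$ is $B_{\ell,u}\tilde X_{\ell,u,k}$. The activities $B_{\ell,u}$ are i.i.d.\ $\mathrm{Ber}(\delta)$ with $0<\delta\le1$, and they do not change with $k$. The codewords $\tilde{\bX}_{\ell,1}^n=(\tilde X_{\ell,u,k})_{u\le n_T,k\le n}$ are i.i.d.\ across cells, with an arbitrary law $Q^n$. Codewords, activities, fading, and noise are mutually independent.

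A cell is \emph{active} if at least one of its users is. We denote the indicator of this event by $A_\ell$ and define
\begin{equation}
z\triangleq(1-\delta)^{n_T},\qquad q\triangleq1-z=\Pr\{A_\ell=1\}.
\end{equation}

\subsection{Channel Capacity}
Following \cite{VKV}, we study the information capacity
\begin{equation}\label{eq:cap}
C(\Pw)\triangleq\varlimsup_{n\to\infty}\frac1n\sup_{Q^n}I(\bX_{0,1}^n;\bY_1^n),
\end{equation}
where $Q^n$ must satisfy $\sum_{k=1}^n\E|\tilde X_{\ell,u,k}|^2\le n\Pw$ for every $u$. Our bounds also hold for the limit inferior. As in \cite{VKV}, no coding theorem is asserted. Logarithms are natural, and $\log^+x\triangleq\max\{\log x,0\}$.

\section{Bounded and Unbounded Capacity}\label{sec:main}
\subsection{Main Result}
The average power of an active cell is at most $\bP\triangleq n_T\delta\Pw/q$. At this power, and with the $K-1$ strongest interferers removed, the signal-to-interference-plus-noise ratio is
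\begin{equation}
\SINR_K\triangleq\frac{\bP}{\sigma^2+q\bP\,T_K}.
\end{equation}
Let $b_K\triangleq\log\bigl(1+\log(1+\SINR_K)\bigr)$ and
\begin{equation}\label{eq:Psi}
\Psi(\Pw)\triangleq\max_{K\ge1}\ \frac{1-(1-\delta)^{n_TK}}{K}\,b_K .
\end{equation}
The maximum exists because $b_K$ is bounded in $K$.

\begin{theorem}[Constant Gap]\label{thm:main}
For every network as in Section~\ref{sec:model} and every $\Pw>0$,
\begin{equation}\label{eq:main}
-q\bigl(4+\log(1+\log^+\alpha_1)\bigr)\le C(\Pw)-\Psi(\Pw)\le q\bigl(17+\tfrac12\log n_R\bigr).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:upper} for the upper bound and Appendix~\ref{app:lower} for the lower bound.
\end{IEEEproof}

The term containing $\alpha_1$ is zero when $\alpha_1\le1$. To interpret \eqref{eq:Psi}, let cells $0,\ldots,K-1$ contend for the receiver and regard all others as noise. Some contender is active with probability $1-z^K$. By symmetry, the intended cell sends the strongest symbol with probability $(1-z^K)/K$, and it then conveys about $\log\log\SINR_K$ nats. By Theorem~\ref{thm:main}, neither coding across time, nor coordination within a cell, nor mixing several values of $K$ gains more than a constant over the best single $K$.

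\begin{corollary}[Condition for Saturation]\label{cor:iff}
The capacity is bounded in $\Pw$ if, and only if, there is a $c<\infty$ such that
\begin{equation}\label{eq:iff}
\sum_{\ell\ge K}\alpha_\ell\ge\exp\bigl(-e^{cK}\bigr),\qquad K=1,2,\ldots
\end{equation}
\end{corollary}
\begin{IEEEproof}
As $\Pw\to\infty$, $\Psi(\Pw)$ increases to
\begin{equation}\label{eq:ceiling}
\sup_{K\ge1}\frac{1-z^K}{K}\log\Bigl(1+\log\Bigl(1+\frac1{qT_K}\Bigr)\Bigr).
\end{equation}
Since $q\le1-z^K\le1$, this is finite exactly when \eqref{eq:iff} holds.
\end{IEEEproof}

Condition \eqref{eq:iff} does not involve $\delta$, $n_T$, or $n_R$. When it fails and infinitely many cells interfere, the gap in Theorem~\ref{thm:main} disappears at high power.

\begin{theorem}[Vanishing Gap]\label{thm:o1}
If $\alpha_\ell>0$ for all $\ell$ and the capacity is unbounded, then
\begin{equation}
\lim_{\Pw\to\infty}\bigl\{C(\Pw)-\Psi(\Pw)\bigr\}=0 .
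\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:upper} and~\ref{app:lower}.
\end{IEEEproof}
In this regime, any fixed number of additional receive antennas thus yields a vanishing gain.

\subsection{Particular Decay Patterns}
\begin{corollary}[Growth Rates]\label{cor:ex}
The following statements hold.
\begin{enumerate}
\item If exactly $L$ interfering cells have a positive variance, then, as $\Pw\to\infty$,
\[
C(\Pw)=\frac{1-(1-\delta)^{n_T(L+1)}}{L+1}\log\log\Pw+O(1).
\]
\item Let $\alpha_\ell=\exp(-\exp(\ell^a))$. The capacity is bounded if $0<a\le1$. If $a>1$, then
\[
C(\Pw)=\max_{K\ge1}\frac{\min\{K^a,\log\log\Pw\}}{K}+o(1)\sim(\log\log\Pw)^{1-1/a}.
\]
\item Let $\alpha_\ell=\ell^{-\gamma}$, with $\gamma>1$ and $n_R$ fixed. Then, as $q\to0$,
\[
\sup_{\Pw}C(\Pw)=q\bigl(\log\log(1/q)+O(1)\bigr).
\]
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:ex}.
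\end{IEEEproof}

For $L=\delta=1$, the coefficient in Part~1 is $1/2$, whereas the lower bound \cite[Th.~2]{VKV} gives $1/4$. In Part~2, \cite[Cor.~2]{VKV} gives lower bounds with any exponent smaller than $1-1/a$.

\subsection{Exponential or Slower Decay}
The constants in \eqref{eq:main} are not optimized. Under \eqref{eq:ratio}, the first step of our proof can be combined with the index shift of \cite{VK16} to obtain a numerically small ceiling.

\begin{proposition}[Explicit Ceiling]\label{prop:exp}
Assume \eqref{eq:ratio}. Let $\eta_{\max}\triangleq\max\{1/\alpha_1,1/\rho\}$ and $\bar m\triangleq\log\eta_{\max}+\frac zq\log\frac1\rho$. Then, for every $\Pw>0$,
\begin{equation}\label{eq:exp}
C(\Pw)\le q\log\bigl(2+2\sqrt{n_R}\,\bar m\bigr).
\end{equation}
This is strictly smaller than the bounds of \cite[Th.~1 and Cor.~1]{VKV} for all parameter values.
\end{proposition}
\begin{IEEEproof}
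See Appendix~\ref{app:exp}.
\end{IEEEproof}

The bound \eqref{eq:exp} is bounded in $n_T$ and logarithmic in $n_R$. For $\alpha_1=\rho=\delta=1/2$ and $n_T=n_R=2$, it is below $1.66$ bits per channel use, compared with $6.70$ bits in \cite{VKV}.

\section{Log-Uniform Signaling}\label{sec:scheme}
Fix $K$, and let all users of cell $\ell$ send
\begin{equation}\label{eq:input}
\tilde X_{\ell,u,k}=\sqrt{\Pw}\,e^{-U_{\ell,k}/2},
\end{equation}
where the $U_{\ell,k}$ are i.i.d.\ and uniform on $[0,e^{b_K}]$. Log-uniform inputs are taken from \cite{LM03}. Randomizing the power so that the strongest transmitter captures the receiver is a classical device in ALOHA systems \cite{LKZ98}. In \eqref{eq:input}, the same random level carries the data and resolves the contention, so no artificial burstiness is needed.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $p_K\triangleq(1-z^K)/(qK)$. If $\SINR_K\ge1$, then
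\begin{equation}\label{eq:lower}
C(\Pw)\ge q\Bigl(p_Kb_K-H_b(p_K)-p_K\log\frac{25(1+\log^+\alpha_1)}{p_K}\Bigr),
\end{equation}
where $H_b$ is the binary entropy function.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

The input \eqref{eq:input} is invariant under permutations of the users in a cell. All our results therefore hold also for the exchangeable capacity of \cite{VKV}, in which \eqref{eq:cap} is restricted to such inputs.

\section{Conclusions}\label{sec:concl}
Up to a constant, the capacity of the network is determined by one tradeoff: admitting more contenders lowers each cell's share of the channel uses, but widens the usable range of power levels. The share falls as $1/K$ and the range contributes $\log\log(1/T_K)$, which places the threshold for saturation at double-exponential decay. Two quantities are determined here only to within the gap of Theorem~\ref{thm:main}: the value of the ceiling when \eqref{eq:iff} holds, and the constant term when there are finitely many interferers.

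\appendices
\section{Proof of the Upper Bounds in Theorems~\ref{thm:main} and~\ref{thm:o1}}\label{app:upper}
\subsection{Proof Outline}
We reveal the interference power to the receiver, which reduces the problem to one channel use. We then replace the noise and the decay pattern by a single sequence built from $\SINR_\ell$ (Lemma~\ref{lem:major}). Up to a constant, the rate is at most the entropy of the quantized log-power of the intended cell, counted only when that cell captures the receiver (Lemma~\ref{lem:capture}). The main step is an exact inequality for an idealized contention problem (Lemma~\ref{lem:cont}). Randomized rounding turns it into a bound on this entropy (Lemma~\ref{lem:ent}).

Throughout, let $\beta_\ell\triangleq q\ell/(1-z^\ell)$, so that $\Psi/q=\max_\ell b_\ell/\beta_\ell$. We have
\begin{equation}\label{eq:beta}
\beta_1=1,\qquad\beta_\ell\ge\max\{1,q\ell\},\qquad q/2\le\beta_{\ell+1}-\beta_\ell\le q .
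\end{equation}
The last claim is clear for $z=0$. For $z>0$, it holds because the derivative of $y/(1-e^{-y})=\frac y2+\frac y2\coth\frac y2$ lies in $[1/2,1]$ for $y>0$.

\subsection{Reduction to One Channel Use}
Let $W_k\triangleq\sigma^2+\sum_{\ell\ge1}\alpha_\ell\|\bX_{\ell,k}\|^2$, which has a finite mean. The sequence $W_1^n$ is independent of $(A_0,\bX_{0,1}^n)$. Given all of these, the $\bY_k$ are independent with laws $\mathcal N_{\mathbb C}(0,(\|\bX_{0,k}\|^2+W_k)\mathsf I)$. Hence
\begin{align}
I(\bX_{0,1}^n;\bY_1^n)&\le H(A_0)+q\,I(\bX_{0,1}^n;\bY_1^n\mid W_1^n,A_0=1)\nonumber\\
&\le\log2+q\sum_{k=1}^nI(\bX_{0,k};\bY_k\mid W_k,A_0=1).\label{eq:single}
\end{align}
Write $\E[\|\bX_{0,k}\|^2\mid A_0=1]=x_k\bP$. The power constraint gives $\frac1n\sum_kx_k\le1$.

Fix $k$ and drop it from the notation. Let $S_0,S_1,\ldots$ be i.i.d., independent of $\{A_\ell\}$, with the law of $\|\bX_{0,k}\|^2$ given $A_0=1$. The $k$-th term in \eqref{eq:single} equals $I(S_0;\bY\mid W)$, where
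\[
W=\sigma^2+\sum_{\ell\ge1}\alpha_\ell\Sigma_\ell,\qquad\Sigma_\ell\triangleq A_\ell S_\ell,\qquad\E[S_0]=x\bP,
\]
and $\bY\sim\mathcal N_{\mathbb C}(0,(S_0+W)\mathsf I)$ given $(S_0,W)$.

\subsection{Replacing the Decay Pattern}
Define
\[
\alpha'_\ell\triangleq\frac{e^{-q\ell}}{(1+x)(1+\SINR_\ell)},\qquad W'\triangleq\sum_{\ell\ge1}\alpha'_\ell\Sigma_\ell .
\]
The next lemma is a variant of the majorization inequality of Marshall and Proschan \cite{MP65}.

\begin{lemma}\label{lem:major}
For every $y>0$, $\E[(y-W)^+]\le\E[(y-W')^+]$.
\end{lemma}
\begin{IEEEproof}
Let $\bar s\triangleq(1+x)q\bP\ge\E[\Sigma_\ell]$. Since $\SINR_\ell$ is nondecreasing and $\sum_{\ell\ge1}e^{-q\ell}\le1/q$,
\begin{equation}\label{eq:tails}
\sum_{\ell\ge K}\alpha'_\ell\le\frac1{(1+x)q\,\SINR_K}\le T_K+\frac{\sigma^2}{\bar s}.
\end{equation}
Let $c_\ell\triangleq\E[\Sigma_\ell\one\{W<y\}]$ for $\ell\ge1$, and $c_0\triangleq0$. The indicator is nonincreasing in $\Sigma_\ell$, so $c_\ell\le\bar s\Pr\{W<y\}$. Swapping $\Sigma_\ell$ and $\Sigma_{\ell+1}$ changes $W$ into $W^*=W+(\alpha_\ell-\alpha_{\ell+1})(\Sigma_{\ell+1}-\Sigma_\ell)$. By symmetry,
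\[
2(c_{\ell+1}-c_\ell)=\E\bigl[(\Sigma_{\ell+1}-\Sigma_\ell)(\one\{W<y\}-\one\{W^*<y\})\bigr]\ge0,\qquad\ell\ge1 .
\]
Summation by parts and \eqref{eq:tails} give
\[
\sum_{\ell\ge1}c_\ell(\alpha'_\ell-\alpha_\ell)=\sum_{K\ge1}(c_K-c_{K-1})\sum_{\ell\ge K}(\alpha'_\ell-\alpha_\ell)\le\sigma^2\Pr\{W<y\},
\]
that is, $\E[(W'-W)\one\{W<y\}]\le0$. The lemma follows from $(y-W)^+-(y-W')^+\le(W'-W)\one\{W<y\}$.
\end{IEEEproof}

\subsection{Quantizing the Power Levels}
Let $V_\ell\triangleq\lfloor\log^+(S_\ell/\sigma^2)\rfloor$. Denote its probability mass function by $\mu$, and let $\lambda(v)\triangleq-\log\mu(v)$. For $0<\varepsilon\le1$, define
\begin{equation}\label{eq:d}
d_\ell\triangleq1+\log\frac1{\varepsilon\alpha'_\ell}=e^{b_\ell}+q\ell+\log\frac{1+x}{\varepsilon}\le\Bigl(2+x+\log\frac1\varepsilon\Bigr)\beta_\ell e^{b_\ell}
\end{equation}
and
\begin{equation}\label{eq:G}
G(v)\triangleq\Pr\{\text{for all }\ell\ge1\colon A_\ell=0\text{ or }V_\ell<v+d_\ell\}.
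\end{equation}

\begin{lemma}\label{lem:capture}
Let $c(\varepsilon)\triangleq\log(2e\sqrt{n_R}/\varepsilon^2)$. Then
\begin{equation}\label{eq:capA}
I(S_0;\bY\mid W)\le\E\bigl[G(V_0)\bigl(\lambda(V_0)+c(\varepsilon)\bigr)\bigr]+(n_R+1)\varepsilon .
\end{equation}
For $\varepsilon=1$, we also have
\begin{equation}\label{eq:capB}
I(S_0;\bY\mid W)\le\E[G(V_0)\lambda(V_0)]+\tfrac12\log n_R+4 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Given $(S_0,W)$, let a capture event $\mathcal E$ occur independently of $\bY$ with probability $(1-\varepsilon W/S_0)^+$, read as zero if $S_0=0$. By Lemma~\ref{lem:major}, for $s>0$,
\[
\Pr\{\mathcal E\mid S_0=s\}\le\E[(1-\varepsilon W'/s)^+]\le\Pr\{\varepsilon W'<s\}.
\]
If $A_\ell=1$ and $V_\ell\ge V_0+d_\ell$, then $V_\ell\ge1$, so $\varepsilon W'\ge\varepsilon\alpha'_\ell\sigma^2e^{V_\ell}\ge\sigma^2e^{V_0+1}>S_0$. Therefore
\begin{equation}\label{eq:EG}
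\Pr\{\mathcal E\mid S_0\}\le G(V_0).
\end{equation}

Let $V^\star$ equal $V_0$ on $\mathcal E$, and an erasure symbol otherwise. Comparing its law with the one that gives mass $1/(1+\varepsilon)$ to the erasure and $\varepsilon\mu(v)/(1+\varepsilon)$ to $v$ yields
\begin{equation}\label{eq:HV}
H(V^\star)\le\log(1+\varepsilon)+\E\bigl[\one_{\mathcal E}\bigl(\lambda(V_0)+\log(1/\varepsilon)\bigr)\bigr].
\end{equation}
Moreover, $I(S_0;\bY\mid W)\le H(V^\star)+I(S_0;\bY\mid W,V^\star)$. By the duality bound \cite{LM03}, the last term is at most the average relative entropy between the channel law and any output law that depends only on $(W,V^\star)$.

Let $\mathcal Q_\omega$ be the isotropic law under which $\|\bY\|^2$ is exponential with mean $n_R\omega$. Under $\mathcal N_{\mathbb C}(0,v\mathsf I)$, $\|\bY\|^2/v$ has the $\mathrm{Gamma}(n_R,1)$ law, so
\[
D\bigl(\mathcal N_{\mathbb C}(0,v\mathsf I)\,\big\|\,\mathcal Q_\omega\bigr)=\varrho(n_R)+\frac v\omega-1-\log\frac v\omega .
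\]
Here $\varrho(y)\triangleq1+\log y-y-\log\Gamma(y)+(y-1)\psi(y)$, and $\psi$ is the digamma function. We have $\varrho(1)=0$, and $\psi'(y)\le1/(y-\frac12)$ gives $\varrho'(y)\le\frac1y-\frac1{2y-1}\le\frac1{2y}$ for $y\ge1$. Thus $\varrho(n_R)\le\frac12\log n_R$.

On $\mathcal E$, we have $\sigma^2e^{V_0}\le S_0+W\le\omega\triangleq2\sigma^2e^{V_0+1}/\varepsilon$. The output law $\mathcal Q_\omega$ then gives a relative entropy of at most $\frac12\log n_R+\log(2e/\varepsilon)$. Off $\mathcal E$, the output law $\mathcal N_{\mathbb C}(0,W\mathsf I)$ gives at most $n_RS_0/W$, and $\mathcal Q_W$ gives at most $\frac12\log n_R+S_0/W$. By the definition of $\mathcal E$, $\E[\one_{\mathcal E^c}S_0/W]\le\varepsilon$. Together with \eqref{eq:EG} and \eqref{eq:HV}, the first choice proves \eqref{eq:capA}. The second proves \eqref{eq:capB}, because $\log2+\log(2e)+1<4$.
\end{IEEEproof}

\subsection{A Contention Inequality}
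Let $U_0$ be uniform on $(z,1)$, and let $U_1,U_2,\ldots$ be uniform on $(0,1)$, all independent. These variables will represent the quantiles of the cells' powers, with $U_\ell\le z$ meaning that cell $\ell$ is inactive. In the next lemma, cell $0$ survives interferer $\ell$ if it has the larger quantile or if both quantiles lie in a set $E_\ell$.

\begin{lemma}\label{lem:cont}
Let $E_1\subseteq E_2\subseteq\cdots$ be Borel sets with union $(z,1)$. Define $\kappa\triangleq\min\{\ell\colon U_0\in E_\ell\}$, $\tau_\ell\triangleq\frac q4z^{2\ell}\Pr\{\kappa>\ell\}$, and
\[
\mathcal W\triangleq\{\text{for all }\ell\ge1\colon U_\ell<U_0\text{ or }\{U_0,U_\ell\}\subseteq E_\ell\}.
\]
Then
\begin{equation}\label{eq:cont}
\E\Bigl[\one_{\mathcal W}\Bigl(\beta_\kappa+\sum_{\ell\ge\kappa}\tau_\ell\Bigr)\Bigr]\le1 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $|\cdot|$ for Lebesgue measure, and set $E_0\triangleq\emptyset$. Let $w_\ell(u)\triangleq|E_\ell\cap(u,1)|$ and $g_\ell(u)\triangleq\prod_{j\ge\ell}(u+w_j(u))$. Each factor, and hence $g_\ell$, is nondecreasing with values in $[0,1]$. By independence,
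\[
\omega_K\triangleq\Pr\{\mathcal W,\kappa=K\}=\frac1q\int_{E_K\setminus E_{K-1}}u^{K-1}g_K(u)\,du .
\]
Define
\[
J_\ell\triangleq\frac{\ell}{1-z^\ell}\int_{E_\ell}u^{\ell-1}g_\ell(u)\,du\le1 .
\]
Then $J_1=\beta_1\omega_1$ and
\begin{equation}\label{eq:Jdiff}
J_{\ell+1}-\beta_{\ell+1}\omega_{\ell+1}=\frac{\ell+1}{1-z^{\ell+1}}\int_{E_\ell}u^\ell g_{\ell+1}(u)\,du .
\end{equation}
It suffices to prove that
\begin{equation}\label{eq:rec}
J_{\ell+1}\ge\beta_{\ell+1}\omega_{\ell+1}+(1+\tau_\ell)J_\ell .
\end{equation}
Indeed, iterating \eqref{eq:rec} and using $\beta_K\ge1$ gives $1\ge J_N\ge\sum_{K\le N}\omega_K(\beta_K+\sum_{\ell=K}^{N-1}\tau_\ell)$, and \eqref{eq:cont} follows as $N\to\infty$.

Fix $\ell$. If $|E_\ell|=0$, then \eqref{eq:rec} is trivial. Otherwise let $r\triangleq z/(z+|E_\ell|)\ge z$, and consider the nonincreasing function
\[
\phi(y)\triangleq\frac{1-y^\ell}{1-y^{\ell+1}}=1-\frac1{\sum_{j=0}^\ell y^{-j}},
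\]
extended to $[0,1]$ by continuity. For $u>z$ and $0\le w\le|E_\ell|$, let
\begin{align*}
\Theta(u,w)&\triangleq\phi(r)\bigl[(u+w)^{\ell+1}-u^{\ell+1}\bigr]-(u+w)\bigl[(u+w)^\ell-u^\ell\bigr]\\
&=\bigl[(u+w)^{\ell+1}-u^{\ell+1}\bigr]\Bigl[\phi(r)-\phi\Bigl(\frac u{u+w}\Bigr)\Bigr].
\end{align*}
Since $u/(u+w)\ge r$, both factors in the last line are nonnegative and nondecreasing in $u$. So is $\Theta$.

The function $u\mapsto\Theta(u,w_\ell(u))$ is Lipschitz, nonnegative, and zero at $u=1$. Almost everywhere off $E_\ell$ we have $w_\ell'=0$, so its derivative is nonnegative there. Almost everywhere on $E_\ell$ we have $w_\ell'=-1$, so its derivative there is
\[
f(u)\triangleq\ell u^{\ell-1}(u+w_\ell(u))-\phi(r)(\ell+1)u^\ell .
\]
Hence $\int_{E_\ell\cap(t,1)}f\le0$ for every $t\in[z,1]$. Up to a null set, the nonnegative nondecreasing function $g_{\ell+1}$ is a mixture of indicators of intervals $(t,1)$. Thus $\int_{E_\ell}fg_{\ell+1}\le0$, which by \eqref{eq:Jdiff} reads
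\[
J_{\ell+1}-\beta_{\ell+1}\omega_{\ell+1}\ge\frac{\phi(z)}{\phi(r)}J_\ell\ge\bigl(1+\phi(z)-\phi(r)\bigr)J_\ell .
\]
If $z=0$, then $r=\tau_\ell=0$ and this is \eqref{eq:rec}. If $z>0$, then $z^{-j}-r^{-j}\ge j(1/z-1/r)=jq\Pr\{\kappa>\ell\}/z$. Consequently,
\[
\phi(z)-\phi(r)\ge\frac{\sum_{j=0}^\ell(z^{-j}-r^{-j})}{\bigl(\sum_{j=0}^\ell z^{-j}\bigr)^2}\ge\frac{\frac12\ell(\ell+1)\,q\Pr\{\kappa>\ell\}}{(\ell+1)^2z^{-2\ell}}\ge\tau_\ell ,
\]
which again gives \eqref{eq:rec}.
\end{IEEEproof}

\subsection{The Entropy of the Captured Level}
\begin{lemma}\label{lem:ent}
Let $\mu$ be any distribution on the nonnegative integers, let $d_\ell\ge1$, and let $G$ be given by \eqref{eq:G}. For $R\ge1$, put $\theta_\ell\triangleq\beta_\ell d_\ell e^{-R\beta_\ell}$. Then, for every $c\ge0$,
\begin{equation}\label{eq:entA}
\E\bigl[G(V_0)(\lambda(V_0)+c)\bigr]\le R+40e^c\sum_{\ell\ge1}\theta_\ell .
\end{equation}
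If $q\le1/2$ and $R\ge3$, then also
\begin{equation}\label{eq:entB}
\E[G(V_0)\lambda(V_0)]\le R+6+132\sup_{\ell\ge1}\theta_\ell .
\end{equation}
\end{lemma}
\begin{IEEEproof}
\emph{1) A bound for general scores.} Let $s$ be any function from the support of $\mu$ to $[R,\infty)$. Define $\mathcal I_\ell\triangleq[R\beta_\ell,R\beta_{\ell+1})$, $\bar F(t)\triangleq\Pr\{s(V_0)>t\}$, and
\[
m(t)\triangleq\sup_v\mu(v)s(v)\one\{s(v)>t\},\qquad
\Lambda(y)\triangleq\frac14\sum_{\ell\ge1}z^{2\ell}\int_{\mathcal I_\ell\cap[y,\infty)}\bar F(t)\,dt .
\]
By \eqref{eq:beta}, $0\le\Lambda\le R/4$. We claim that
\begin{equation}\label{eq:score}
\E\bigl[G(V_0)\bigl(s(V_0)+\Lambda(s(V_0))\bigr)\bigr]\le R+\frac{20}R\sum_{\ell\ge1}d_\ell\int_{\mathcal I_\ell}m(t)\,dt .
\end{equation}

Choose a nondecreasing function $\mathsf v$ on $(z,1)$ with $\mathsf v(U_0)\sim\mu$. We may take $A_\ell=\one\{U_\ell>z\}$, and $V_\ell=\mathsf v(U_\ell)$ when $A_\ell=1$. Let $\mathcal G$ be the event in \eqref{eq:G} with $v=V_0$.

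Draw $\xi$ uniformly from $[0,1)$, independently of everything else, and set $t_\ell\triangleq R\beta_\ell+\xi R(\beta_{\ell+1}-\beta_\ell)$. Thus $t_\ell$ is uniform on $\mathcal I_\ell$, with a density between $1/(Rq)$ and $2/(Rq)$. For each $\xi$, apply Lemma~\ref{lem:cont} to $E_\ell=\{u\colon s(\mathsf v(u))\le t_\ell\}$. This gives $\E[\Phi\one_{\mathcal W}]\le R$, where
\[
\Phi\triangleq R\beta_\kappa+\frac{Rq}4\sum_{\ell\ge1}z^{2\ell}\bar F(t_\ell)\one\{t_\ell\ge s(V_0)\}.
\]
If $s(V_0)\in\mathcal I_j$, then $\kappa=j$ when $t_j\ge s(V_0)$, and $\kappa=j+1$ otherwise. The average of $R\beta_\kappa$ over $\xi$ is therefore $s(V_0)$. The average of the second term of $\Phi$ is at least $\Lambda(s(V_0))$. Since $\mathcal G$ does not depend on $\xi$, the left-hand side of \eqref{eq:score} is at most
\[
\E[\Phi\one_{\mathcal G}]\le R+\E[\Phi\one_{\mathcal G\setminus\mathcal W}].
\]

From $\beta_{j+1}\le2\beta_j$ and $q\sum_\ell z^{2\ell}\le1$, we get $\Phi\le2s(V_0)+R/4\le\frac52s(V_0)$. On $\mathcal G\setminus\mathcal W$, there is an $\ell$ with $A_\ell=1$, $0\le V_\ell-V_0<d_\ell$, and $\max\{s(V_0),s(V_\ell)\}>t_\ell$. For this $\ell$,
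\[
s(V_0)\le s(V_0)\one\{s(V_0)>t_\ell\}+s(V_\ell)\one\{s(V_\ell)>t_\ell\}.
\]
Given either of $V_0$ and $V_\ell$, the condition $0\le V_\ell-V_0<d_\ell$ leaves at most $\lceil d_\ell\rceil\le2d_\ell$ values for the other. A union bound over $\ell$ thus yields
\[
\E[\Phi\one_{\mathcal G\setminus\mathcal W}]\le\frac52\sum_{\ell\ge1}q\cdot4d_\ell\,\E[m(t_\ell)]\le\frac{20}R\sum_{\ell\ge1}d_\ell\int_{\mathcal I_\ell}m(t)\,dt ,
\]
which proves \eqref{eq:score}.

\emph{2) Proof of \eqref{eq:entA}.} Take $s=\max\{\lambda+c,R\}$. If $s(v)>t\ge R$, then $\mu(v)=e^{c-s(v)}$, so $m(t)\le te^{c-t}$. Hence $\int_{\mathcal I_\ell}m\le e^c(R\beta_\ell+1)e^{-R\beta_\ell}\le2e^cR\beta_\ell e^{-R\beta_\ell}$. Substituting in \eqref{eq:score} and dropping $\Lambda$ gives \eqref{eq:entA}.

\emph{3) Proof of \eqref{eq:entB}.} Here the score is essentially the logarithm of the rank. Entropy can exceed the mean log-rank by an unbounded amount (cf.\ \cite{AO94}), and the term $\Lambda$ will pay for this excess.

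List the masses of $\mu$ as $\mu_1\ge\mu_2\ge\cdots$, padded with zeros if necessary, so that $\mu_j\le1/j$. Let $s_j\triangleq\log(e^R+j)$ for $j\ge0$, and give the point of rank $j$ the score $s_j$.

Let $t\in[s_{j-1},s_j)$. The ranks with $s_i>t$ are those with $i\ge j$. If $s_i\le2t$, then $\mu_is_i\le2t\mu_j$. If $s_i>2t$, then $i\ge e^{s_i}/2$, so $\mu_is_i\le2s_ie^{-s_i}\le4te^{-2t}$. Since $\int_{s_{j-1}}^{s_j}e^t\,dt=1$, we obtain
\[
\int_R^\infty\frac{e^t}t\,m(t)\,dt\le2+4e^{-R}\le2.2 .
\]
Let $\theta\triangleq\sup_\ell\theta_\ell$. For $t\in\mathcal I_\ell$, we have $t\le\frac32R\beta_\ell$, so $d_\ell\le\frac32\theta Re^t/t$. Therefore \eqref{eq:score} gives
\begin{equation}\label{eq:rank}
\E\bigl[G(V_0)\bigl(s(V_0)+\Lambda(s(V_0))\bigr)\bigr]\le R+66\,\theta .
\end{equation}

Next, let $\bar\mu_j\triangleq\sum_{i\ge j}\mu_i$, which is the value of $\bar F$ on $[s_{j-1},s_j)$. Since $q\le1/2$, we have $z\ge4^{-q}$, so $z^{2\ell}\ge e^{-3\beta_\ell}\ge e^{-3t/R}$ for $t\in\mathcal I_\ell$. Together with $s_j-s_{j-1}\ge e^{-s_j}$, this gives
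\[
\Lambda(s_{j-1})-\Lambda(s_j)\ge\tfrac14\bar\mu_je^{-(1+3/R)s_j}.
\]
The numbers $\nu_j\triangleq e^{-\Lambda(s_j)}-e^{-\Lambda(s_{j-1})}$ are nonnegative and sum to at most $1$. Since $1-e^{-y}\ge\frac45y$ on $[0,\frac14]$, they satisfy $\nu_j\ge\frac15\bar\mu_j\exp\bigl(-(1+3/R)s_j-\Lambda(s_j)\bigr)$. Using $\log y\le y/e$, we find for $\mu_j>0$ that
\[
\log\frac1{\mu_j}=\log\frac1{\nu_j}+\log\frac{\nu_j}{\mu_j}\le\Bigl(1+\frac3R\Bigr)\bigl(s_j+\Lambda(s_j)\bigr)+\log\frac5{\bar\mu_j}+\frac{\nu_j}{e\mu_j}.
\]
We multiply by $G\le1$ and average over $\mu$. By \eqref{eq:rank} and $\sum_j\mu_j\log(1/\bar\mu_j)\le\int_0^1\log(1/u)\,du=1$,
\[
\E[G(V_0)\lambda(V_0)]\le\Bigl(1+\frac3R\Bigr)(R+66\,\theta)+\log5+1+\frac1e\le R+6+132\,\theta .
\]
This is \eqref{eq:entB}.
\end{IEEEproof}

\subsection{Average and Limits}
\emph{Theorem~\ref{thm:main}.} Take $\varepsilon=1$ and $R=\Psi/q+6$. By \eqref{eq:d} and $b_\ell\le\beta_\ell\Psi/q$,
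\[
\theta_\ell\le(2+x)\beta_\ell^2e^{-6\beta_\ell}\le(2+x)e^{-6}e^{-4(\beta_\ell-1)}.
\]
If $q\le1/2$, we apply \eqref{eq:entB}. If $q>1/2$, then $4(\beta_\ell-1)\ge\ell-1$, and we apply \eqref{eq:entA} with $c=0$, noting that $40/(1-e^{-1})<132$. In both cases, \eqref{eq:capB} gives
\[
I(S_0;\bY\mid W)\le\Psi/q+16+132e^{-6}(2+x)+\tfrac12\log n_R .
\]
We substitute this in \eqref{eq:single}, use $\frac1n\sum_kx_k\le1$ and $396e^{-6}<1$, and let $n\to\infty$. The upper bound in \eqref{eq:main} follows.

\emph{Theorem~\ref{thm:o1}.} Since $C$ is unbounded and $\Psi$ is nondecreasing, the bound just proved shows that $\Psi(\Pw)\to\infty$. Fix $\varepsilon$ and take $R=\Psi/q+\varepsilon$, which exceeds $1$ for large $\Pw$. Combining \eqref{eq:single}, \eqref{eq:d}, \eqref{eq:capA}, and \eqref{eq:entA} gives
\[
\frac{C(\Pw)-\Psi(\Pw)}q\le(n_R+2)\varepsilon+40e^{c(\varepsilon)}\Bigl(3+\log\frac1\varepsilon\Bigr)\sum_{\ell\ge1}\beta_\ell^2e^{-\varepsilon\beta_\ell}\,e^{b_\ell-\beta_\ell\Psi/q}.
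\]
The last factor is at most $1$. For each $\ell$, it tends to zero as $\Pw\to\infty$, because $T_\ell>0$ keeps $b_\ell$ bounded. Since $\sum_\ell\beta_\ell^2e^{-\varepsilon\beta_\ell}<\infty$, the sum vanishes by dominated convergence. Letting $\varepsilon\to0$ proves $\varlimsup_{\Pw\to\infty}\{C(\Pw)-\Psi(\Pw)\}\le0$.

\section{Proof of the Lower Bounds}\label{app:lower}
\subsection{Proof of Theorem~\ref{thm:lower}}
Use the input \eqref{eq:input} and write $M\triangleq e^{b_K}$. The codeword $\bX_{0,1}^n$ determines $A_0$ and, if $A_0=1$, the independent variables $U_{0,1},\ldots,U_{0,n}$. Hence
\[
I(\bX_{0,1}^n;\bY_1^n)\ge q\sum_{k=1}^nI(U_{0,k};\bY_k\mid A_0=1).
\]
From now on, we condition on $A_0=1$, drop $k$, and keep only the output $Y$ of the first antenna.

Let $N_\ell\triangleq\sum_uB_{\ell,u}$ and $\bar N\triangleq n_T\delta/q=\E[N_\ell\mid A_\ell=1]$. Then
\[
\zeta\triangleq U_0+\log\frac{|Y|^2}{\bP}=\log\Xi+\log F,\qquad F\triangleq e^{U_0}\Bigl(\frac{\sigma^2}{\bP}+\sum_{\ell\ge0}\alpha_\ell\frac{N_\ell}{\bar N}e^{-U_\ell}\Bigr),
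\]
where $\Xi$ is exponential with mean $1$. Let $\mathcal E$ be the event that $U_0<U_\ell$ for all active cells $\ell\in\{1,\ldots,K-1\}$. Its probability is $\int_0^1(1-qu)^{K-1}du=p_K$. We bound $\E[|\zeta|\one_{\mathcal E}]$ in three parts, each time using $\log^+y\le y/e$.

First, $\E|\log\Xi|\le\int_0^1\log(1/y)\,dy+1/e=1+1/e$.

Second, let $\alpha^*\triangleq\max\{1,\alpha_1\}$. On $\mathcal E$,
\[
F\le\alpha^*\sum_{\ell=0}^{K-1}\frac{N_\ell}{\bar N}+e^M\Bigl(\frac{\sigma^2}{\bP}+\sum_{\ell\ge K}\alpha_\ell\frac{N_\ell}{\bar N}\Bigr).
\]
Given that exactly $j$ of the cells $0,\ldots,K-1$ are active, the first sum has mean $j$ and is independent of $\mathcal E$, which has probability $1/j$. The second term has mean $e^M/\SINR_K\le2e$. Thus $\E[F\one_{\mathcal E}]\le\alpha^*(1+2e)$, and $\E[\one_{\mathcal E}\log^+F]\le\log\alpha^*+2+1/e$.

Third, $F\ge N_0/\bar N$, and
\[
\E\Bigl[\frac{\bar N}{N_0}\Bigr]\le\E\Bigl[\frac{2\bar N}{N_0+1}\Bigr]=\frac{2\bar N}q\cdot\frac{\Pr\{\mathrm{Bin}(n_T+1,\delta)\ge2\}}{(n_T+1)\delta}\le2 .
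\]
The last step holds because the probability is at most $q^2$: two successes require a first one among the first $n_T$ trials and another among the at most $n_T$ trials after it. Thus $\E[\log^+(1/F)]\le2/e$.

Altogether, $\E[|\zeta|\one_{\mathcal E}]\le4.5+\log^+\alpha_1$. The Laplace density maximizes differential entropy for a given first absolute moment, so
\[
h(U_0\mid Y,\mathcal E)\le h(\zeta\mid\mathcal E)\le\log\bigl(2e\,\E[|\zeta|\mid\mathcal E]\bigr)\le\log\frac{25(1+\log^+\alpha_1)}{p_K}.
\]
Also, $h(U_0\mid Y,\mathcal E^c)\le\log M=h(U_0)=b_K$. Revealing $\one_{\mathcal E}$ lowers $h(U_0\mid Y)$ by at most $H_b(p_K)$. Therefore
\[
I(U_0;Y)\ge b_K-H_b(p_K)-p_Kh(U_0\mid Y,\mathcal E)-(1-p_K)b_K,
\]
which gives \eqref{eq:lower}.

\subsection{Lower Bounds in Theorems~\ref{thm:main} and~\ref{thm:o1}}
Let $K$ attain the maximum in \eqref{eq:Psi}, so that $\Psi=qp_Kb_K$. If $\SINR_K<1$, then $\Psi<q$ and the lower bound in \eqref{eq:main} is trivial. Otherwise it follows from \eqref{eq:lower}, since $H_b\le\log2$, since $p\log(c/p)\le\log c$ for $0<p\le1$ and $c\ge e$, and since $\log50<4$.

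Under the assumptions of Theorem~\ref{thm:o1}, $\Psi(\Pw)\to\infty$ while each $b_\ell$ stays bounded. The maximizing $K$ thus tends to infinity, so $p_K\to0$. Then \eqref{eq:lower} gives $C(\Pw)\ge\Psi(\Pw)-o(1)$.

\section{Proof of Corollary~\ref{cor:ex}}\label{app:ex}
\emph{Part 1.} For $K\le L$, $b_K$ is bounded in $\Pw$. For $K>L$, $b_K=b_{L+1}=\log\log\Pw+o(1)$. Since $(1-z^K)/K$ is decreasing, $K=L+1$ is optimal for large $\Pw$, and Theorem~\ref{thm:main} gives the claim.

\emph{Part 2.} For $a\le1$, condition \eqref{eq:iff} holds with $c=1$. Let $a>1$ and $y\triangleq\log\log\Pw$. Since $\alpha_K\le T_K\le2\alpha_K$, we have $b_K=\min\{K^a,y\}+O(1)$, uniformly in $K$ and large $\Pw$. The $K$-th term of \eqref{eq:Psi} therefore differs from $\min\{K^a,y\}/K$ by at most $O(1/K)+z^KK^{a-1}$, which vanishes as $K\to\infty$. For each fixed $K$, both terms are bounded in $\Pw$, whereas
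\[
\frac{y}{\lceil y^{1/a}\rceil}\le\max_{K\ge1}\frac{\min\{K^a,y\}}K\le y^{1-1/a}.
\]
Hence this maximum tends to infinity and differs from $\Psi(\Pw)$ by $o(1)$. Theorems~\ref{thm:main} and~\ref{thm:o1} give the claim.

\emph{Part 3.} By Theorem~\ref{thm:main}, it suffices to evaluate \eqref{eq:ceiling}. The term $K=1$ is $q(\log\log(1/q)+O(1))$. Since $1/T_K\le K^\gamma\le(\beta_K/q)^\gamma$, the $K$-th term is at most
\[
\frac q{\beta_K}\bigl(\log\log(1/q)+O(1)+\gamma\log\beta_K\bigr)\le q\bigl(\log\log(1/q)+O(1)\bigr).
\]

\section{Proof of Proposition~\ref{prop:exp}}\label{app:exp}
We use \eqref{eq:single} and the notation that follows it. By \eqref{eq:ratio},
\[
\frac{\alpha_1}\rho\Sigma_0+W\le\frac1\rho\Bigl(\sigma^2+\sum_{\ell\ge0}\alpha_{\ell+1}\Sigma_\ell\Bigr),
\]
and the right-hand side has the law of $W/\rho$. Taking expected logarithms gives $q\,\E[\log(1+\alpha_1S_0/(\rho W))]\le\log(1/\rho)$. Since $1+t\le\rho\eta_{\max}(1+\alpha_1t/\rho)$ for $t\ge0$, it follows that $\E[\log(1+S_0/W)]\le\bar m$.

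Given $W$, a sufficient statistic for $S_0$ is $\log(\|\bY\|^2/W)=\log(1+S_0/W)+\log\Xi$, where $\Xi\sim\mathrm{Gamma}(n_R,1)$ is independent of $(S_0,W)$. The variance of $\log\Xi$ is $\psi'(n_R)\le2/n_R$. By Stirling's lower bound and $\psi(y)\le\log y-\frac1{2y}$,
\[
h(\log\Xi)=n_R+\log\Gamma(n_R)-n_R\psi(n_R)\ge\tfrac12\log(2\pi e/n_R).
\]
Bounding the entropy of the statistic by that of a Laplace density centered at $\E[\log\Xi]$, we obtain
\[
I(S_0;\bY\mid W)\le\log\bigl(2e(\bar m+\sqrt{2/n_R})\bigr)-\tfrac12\log\frac{2\pi e}{n_R}\le\log\bigl(2+2\sqrt{n_R}\,\bar m\bigr).
\]
This proves \eqref{eq:exp}.

The bounds of \cite[Th.~1 and Cor.~1]{VKV} have the form
\[
\tfrac32n_R\,\upsilon\log\frac1\rho+q\Bigl(\log\frac\pi{n_R!}+n_R\log\frac{n_R}e+\frac{n_R}2\log\eta_{\max}+n_R\log(1+\eta_{\max})\Bigr),
\]
with $\upsilon=(2-\delta)^{n_T}-1$ and $\upsilon=n_T(1-\delta)$, respectively. In both cases $\upsilon\ge z$. Moreover, $1+\eta_{\max}\ge2\sqrt{\eta_{\max}}$, and $(2n_R/e)^{n_R}/n_R!$ increases with $n_R$. Both bounds are thus at least $q(\log(2\pi/e)+n_R\bar m)$. This exceeds $q(\log2+\sqrt{n_R}\,\bar m)$, which is at least the right-hand side of \eqref{eq:exp}.

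\begin{thebibliography}{99}
\bibitem{Chen17} X.~Chen, T.-Y.~Chen, and D.~Guo, ``Capacity of Gaussian many-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~6, 2017.
\bibitem{Polyanskiy17} Y.~Polyanskiy, ``A perspective on massive random-access,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017.
\bibitem{LM03} A.~Lapidoth and S.~M.~Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.
\bibitem{Lozano13} A.~Lozano, R.~W.~Heath, and J.~G.~Andrews, ``Fundamental limits of cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.
\bibitem{VK16} G.~Villacr\'es and T.~Koch, ``Wireless networks of bounded capacity,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016, pp.~2584--2588; arXiv:1507.00131.
\bibitem{VKV20} G.~Villacr\'es, T.~Koch, and G.~Vazquez-Vilar, ``Bursty wireless networks of bounded capacity,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2020, pp.~2959--2964.
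\bibitem{VKV} G.~Villacr\'es, T.~Koch, and G.~Vazquez-Vilar, ``Fundamental limits of noncoherent massive random access networks,'' arXiv:2509.21300, 2025; \emph{IEEE Trans. Inf. Theory}, 2026, doi:10.1109/TIT.2026.3701621. The model, statements, and numbering cited here are those of the arXiv version.
\bibitem{KL10} T.~Koch and A.~Lapidoth, ``On multipath fading channels at high SNR,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~12, 2010.
\bibitem{LKZ98} R.~O.~LaMaire, A.~Krishna, and M.~Zorzi, ``On the randomization of transmitter power levels to increase throughput in multiple access radio systems,'' \emph{Wireless Networks}, vol.~4, 1998.
\bibitem{MP65} A.~W.~Marshall and F.~Proschan, ``An inequality for convex functions involving majorization,'' \emph{J. Math. Anal. Appl.}, vol.~12, 1965.
\bibitem{AO94} N.~Alon and A.~Orlitsky, ``A lower bound on the expected length of one-to-one codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~5, 1994.
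\end{thebibliography}
\end{document}
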